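\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Procyclic coverings of coprime commutators]{Procyclic coverings of coprime commutators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutator in a profinite group $G$ is called coprime if its two entries have coprime orders. Acciarri and Shumyatsky proved that the pronilpotent residual $\gamma_\infty(G)$ is finite-by-procyclic whenever countably many procyclic subgroups suffice to cover all coprime commutators. We give a short, self-contained proof of their theorem. It needs no reduction to special classes of groups and uses only textbook results.
\end{abstract}

\maketitle

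\section{Introduction}

If $x$ and $y$ are elements of a profinite group $G$ whose orders are coprime as supernatural numbers, then $[x,y]$ is said to be a coprime commutator. These commutators generate the pronilpotent residual $\gamma_\infty(G)$, the smallest closed normal subgroup with pronilpotent quotient.

Several results describe $\gamma_\infty(G)$ when this generating set is restricted. Detomi, Morigi and Shumyatsky \cite{DMS21} showed that $\gamma_\infty(G)$ is finite if there are fewer than $2^{\aleph_0}$ coprime commutators. Acciarri and Shumyatsky studied finite coverings of the coprime commutators by cyclic subgroups in \cite{AS14}, and countable coverings of all commutators by procyclic subgroups in \cite{AS17}. More recently they obtained the following theorem and its corollary \cite{AS26}.

\begin{theorem}\label{main}
If countably many procyclic subgroups of a profinite group $G$ cover all coprime commutators of $G$, then $\gamma_\infty(G)$ is finite-by-procyclic.
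\end{theorem}

\begin{corollary}\label{cor}
Under the same hypothesis, $G$ is finite-by-pronilpotent-by-abelian.
\end{corollary}

The proof in \cite{AS26} deals in turn with several kinds of coprime extensions, with metapronilpotent groups, with virtually pronilpotent groups and with prosoluble groups. It relies on the theorem of \cite{DMS21}, on theorems about cyclic Engel sinks \cite{AS19} and restricted centralizers \cite{AS22}, and on Zelmanov's work on periodic compact groups \cite{Zel}.

The purpose of this note is to give a direct proof that uses none of these results. Writing $K=\gamma_\infty(G)$, we proceed in three steps.
\begin{enumerate}
\item Baire's theorem and the Frattini argument show that $K$ is generated by finitely many procyclic subgroups with open normalizers (Proposition~\ref{generation}).
\item A random choice of an element and of a set of primes shows that $K/K'$ is finite-by-procyclic (Proposition~\ref{abelianization}).
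\item Any profinite group with these two properties has finite commutator subgroup (Lemma~\ref{derived}).
\end{enumerate}

Some of the ingredients have precedents. Baire's theorem is applied to a space of coprime pairs in \cite[Proposition 3.7]{AS26}, for metapronilpotent groups. Earlier, de las Heras, Pintonello and Shumyatsky \cite{HPS23} used such spaces, and passed from cosets to subgroups, for commutators with entries in pronilpotent subgroups. The combination of Baire's theorem with Sylow theory in a coset goes back at least to Wilson \cite{Wil83}. The use of open normalizers, and of subgroups $[V,a]$ consisting of coprime commutators, is taken from \cite[Lemmas 2.16, 2.17 and 3.2]{AS26}. The simplification comes from carrying out step (1) before anything is known about the structure of $G$, and from the averaging in step (2).

\section{Preliminaries}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We refer to \cite{RZ} for profinite Sylow theory and for the structure of finitely generated abelian profinite groups. The set of primes dividing the order of $H$ is denoted by $\pi(H)$, and the largest normal pro-$p$ subgroup by $O_p(H)$. ``Almost all'' means all but finitely many.

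Let $\sigma$ be a set of primes and $\sigma'$ its complement. Every element $x$ factorizes in $\langle x\rangle$ as $x=x_\sigma x_{\sigma'}$, the product of a $\sigma$-element and a $\sigma'$-element, and $\langle x\rangle$ is generated by the parts $x_p$. In particular, a $\sigma$-element of a quotient lifts to a $\sigma$-element. If $A$ is pronilpotent, then $A_\sigma$ denotes its Hall $\sigma$-subgroup, and $a\mapsto a_\sigma$ is a homomorphism of $A$ onto $A_\sigma$. A profinite group is pronilpotent exactly when its $p$-elements commute with its $q$-elements for all primes $p\neq q$. Hence the commutators of such pairs of elements already generate the pronilpotent residual.

We use the following classical facts.
\begin{itemize}
\item (Baire) If a nonempty compact Hausdorff space is a countable union of closed sets, then one of them has nonempty interior \cite[p.~200]{Kelley}.
\item (Schur) If $H/Z(H)$ is finite, then so is $H'$ \cite[10.1.4]{Rob}.
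\item (Dicman) A finite, conjugation-invariant set of elements of finite order generates a finite subgroup \cite[14.5.7]{Rob}.
\item (Coprime action) If a finite $p'$-group $B$ acts linearly on a finite $\mathbb F_p$-space $W$, then $W=C_W(B)\oplus[W,B]$ \cite[Theorem 5.2.3]{Gor}.
\end{itemize}

The first lemma transfers information from a coset of a subgroup to the subgroup itself.

\begin{lemma}\label{coset}
Let $N$ be an open normal subgroup of a profinite group $G$, and let $aN$ be a $\sigma$-element of $G/N$. Then the subgroup generated by the $\sigma$-elements lying in $aN$ contains every $\sigma$-element of $N$.
\end{lemma}

\begin{proof}
It suffices to show that this subgroup contains every Sylow $p$-subgroup $P$ of $N$ with $p\in\sigma$. By the Frattini argument, some $x\in aN$ normalizes $P$. Since $x_{\sigma'}\in N$, we may replace $x$ by $x_\sigma$. Then $P\langle x\rangle$ is a pro-$\sigma$ group. Thus $xP$ consists of $\sigma$-elements of $aN$, and $P\leq\langle xP\rangle$.
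\end{proof}

In the next lemma the existence of one suitable element is known; see \cite[Section 3]{AS17} and compare \cite[Lemma 2.10]{AS26}. We need a proportion that is independent of the prime.

\begin{lemma}\label{quarter}
Let $W$ be a finite $\mathbb F_p$-space and $B$ a $p'$-subgroup of $\mathrm{GL}(W)$ with $\dim[W,B]\geq2$. Then the set
$$E=\{b\in B\mid \dim[W,b]\geq2\}$$
has at least $|B|/4$ elements.
\end{lemma}

\begin{proof}
This is clear if $E=B\setminus\{1\}$. Otherwise choose $c\in B$ such that $L=[W,c]$ is a line. The elements $b\in B$ with $[W,b]\leq L$ form a proper subgroup $B_0$.

Suppose that $b\in B$ lies in neither $B_0$ nor $E$, so that $[W,b]$ is a line different from $L$. For $w\in W$ we have
$$w(bc-1)=w(b-1)+(wb)(c-1)\in[W,b]\oplus L.$$
Hence a vector fixed by $bc$ is fixed by both $b$ and $c$. By coprime action,
$$\dim[W,bc]=\operatorname{codim}C_W(\langle b,c\rangle)=\dim[W,\langle b,c\rangle]\geq2.$$
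Therefore $B\setminus B_0\subseteq E\cup Ec^{-1}$, which gives $|B|/2\leq2|E|$.
\end{proof}

Part (i) of the following lemma is a variation on \cite[Lemma 2.18]{AS26}.

\begin{lemma}\label{derived}
Let $H$ be a profinite group generated by procyclic subgroups $L_1,\dots,L_n$ whose normalizers are open. Then $H'$ is finite in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] every set $\pi(L_i)$ is finite;
\item[\textup{(ii)}] $H/H'$ is finite-by-procyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing the $L_i$ by their Sylow subgroups, we may assume that each $L_i$ is finite or isomorphic to $\mathbb Z_p$ for some prime $p$. Choose an open normal subgroup $M$ of $H$ that normalizes all the $L_i$ and centralizes the finite ones.

Let $y\in L_j\cap M$. If $L_i\cong\mathbb Z_p$, then $y$ acts on $L_i$ as multiplication by some $\lambda\in\mathbb Z_p$. Since $L_i\cap M\neq1$ and
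$$[L_i\cap M,y,y]\leq[L_j,y]=1,$$
we have $(\lambda-1)^2=0$, so $\lambda=1$. Thus $y$ centralizes every $L_i$, and $L_j\cap M\leq Z(H)$ for all $j$. It follows that $H/Z(H)$ is generated by finitely many finite subgroups, each with finitely many conjugates. By Dicman's lemma it is finite, and Schur's theorem applies.

(ii) Choose an open normal subgroup $M$ that normalizes all the $L_i$, and put $\pi=\pi(H/M)$. For a set of primes $\sigma$ write
$$H(\sigma)=\langle(L_1)_\sigma,\dots,(L_n)_\sigma\rangle.$$
If $p\notin\pi$, then each $(L_i)_p$ is a normal subgroup of $M$, so $H(p)\leq O_p(M)$. Also, $O_p(M)$ is normal in $H$ and normalizes each $(L_j)_{p'}$, whence
$$[O_p(M),(L_j)_{p'}]\leq O_p(M)\cap(L_j)_{p'}=1.$$
So $H$ is generated by $H(\pi)$ and the pro-$p$ groups $H(p)$, $p\notin\pi$, and these subgroups commute pairwise. By (i), each of them has finite commutator subgroup. It remains to show that almost all of them are abelian.

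Since $H(\pi)'$ is finite and $H(\pi)/H(\pi)'$ is a pro-$\pi$ group, only finitely many primes divide the order of $H(\pi)$. Hence, for almost all $p$, the subgroup $H(p')$ is a pro-$p'$ group and $H=H(p)\times H(p')$. For these primes $H(p)/H(p)'$ is isomorphic to the Sylow $p$-subgroup of $H/H'$, which is procyclic for almost all $p$. A pro-$p$ group with procyclic abelianization is itself procyclic, and the lemma follows.
\end{proof}

\section{Main result}

From now on $G$ satisfies the hypothesis of Theorem~\ref{main} and $K=\gamma_\infty(G)$. Fix procyclic subgroups $C_1,C_2,\dots$ covering the coprime commutators. Intersecting them with $K$, we may assume that $C_i\leq K$. The set
$$\Omega=\{(x,y)\in G\times G\mid (|x|,|y|)=1\}$$
is closed, because coprimality can be tested in the finite quotients of $G$. For the same reason the $\sigma$-elements of $G$ form a closed set for every $\sigma$.

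Call a subgroup of $K$ \emph{small} if it is normal in $G$ and is generated by finitely many procyclic subgroups whose normalizers are open in $G$. A product of finitely many small subgroups is small. Our first aim is to show that $K$ itself is small.

\begin{lemma}\label{baire}
Let $S$ be a nonempty closed subset of $\Omega$ that is invariant under simultaneous conjugation by an open subgroup $U$ of $G$. Then there are a pair $(a,b)\in S$, an open normal subgroup $N$ of $G$ and a small subgroup $R$ such that
$$[x,y]\in R\quad\text{for all }(x,y)\in S\cap(aN\times bN).$$
In particular, every coprime commutator lies in a small subgroup.
\end{lemma}

\begin{proof}
The closed sets $\{(x,y)\in S\mid[x,y]\in C_i\}$ cover $S$. By Baire's theorem, one of them contains a set $S_0=S\cap(aN\times bN)$, where $(a,b)\in S$ and $N$ is open and normal in $G$. We may take $N\leq U$, so that $S_0$ is $N$-invariant. The commutators of the pairs in $S_0$ then generate a procyclic subgroup of $K$ normalized by $N$. This subgroup has finitely many conjugates, so its normal closure $R$ is small.

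For the last assertion, let $S$ be the set of conjugates of a single pair in $\Omega$.
\end{proof}

\begin{lemma}\label{commute}
There are an open normal subgroup $N$ of $G$ and a small subgroup $R$ such that the following holds for every prime $q$:
\begin{itemize}
\item[$(*_q)$] the $q'$-elements of $N$ commute modulo $R$ with the $q$-elements of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Property $(*_q)$ is preserved when $N$ is made smaller and $R$ larger. It is therefore enough to find one pair $(N,R)$ that works for almost all primes, and a separate pair for each individual prime.

\emph{Almost all primes.} Apply Lemma~\ref{baire} to $S=\Omega$, obtaining $a,b,N,R$. Let $q$ be a prime not dividing $[G:N]$, and let $p\neq q$ be another prime. The orders of $aN$ and $bN$ in $G/N$ are coprime to each other and to $q$. Hence there is a set of primes $\sigma$, containing exactly one of $p$ and $q$, such that $aN$ is a $\sigma$-element and $bN$ is a $\sigma'$-element of $G/N$.

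Modulo $R$, the $\sigma$-elements in $aN$ commute with the $\sigma'$-elements in $bN$. By Lemma~\ref{coset}, applied to both cosets, the $\sigma$-elements of $N$ commute modulo $R$ with the $\sigma'$-elements of $N$. In particular the $p$-elements of $N$ commute modulo $R$ with the $q$-elements of $N$. Since $p\neq q$ was arbitrary and all $q$-elements of $G$ lie in $N$, this proves $(*_q)$.

\emph{A single prime.} Fix any prime $q$. Let $X$ be the set of $q'$-elements and $Y$ the set of $q$-elements of $G$. Lemma~\ref{baire} for $S=X\times Y$, followed by Lemma~\ref{coset}, gives an open normal subgroup $N_0$ and a small subgroup $R_0$ such that the $q'$-elements of $N_0$ commute modulo $R_0$ with the $q$-elements of $N_0$.

Let $Y_1,\dots,Y_k$ be the nonempty intersections of $Y$ with the cosets of $N_0$. Each set $X\times Y_i$ is closed and $N_0$-invariant. The same two lemmas give an element $b_i\in Y_i$, an open normal subgroup $N_i$ and a small subgroup $R_i$ such that the $q'$-elements of $N_i$ commute with $b_i$ modulo $R_i$. Put
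$$N=N_0\cap N_1\cap\dots\cap N_k,\qquad R=R_0R_1\cdots R_k.$$
The elements of $G$ that commute modulo $R$ with all $q'$-elements of $N$ form a normal subgroup $Z$. It contains the $q$-elements of $N_0$, so $N_0Z/Z$ is a pro-$q'$ group. It also contains $b_1,\dots,b_k$, so $Y\subseteq N_0Z$ and $G/N_0Z$ is a $q'$-group. Thus $G/Z$ is a pro-$q'$ group. This means that $Y\subseteq Z$, which is $(*_q)$.
\end{proof}

\begin{proposition}\label{generation}
The subgroup $K$ is small.
\end{proposition}

\begin{proof}
Take $N$ and $R$ as in Lemma~\ref{commute}, and put $\bar G=G/R$ and $\bar N=NR/R$. For every prime $q$, the $q'$-elements of $\bar N$ commute with the $q$-elements of $\bar G$. In particular $\bar N$ is pronilpotent.

Consider the commutators $[x,y]$, where $x$ is a $p$-element and $y$ a $q$-element of $\bar G$ for some primes $p\neq q$. If $p$ or $q$ does not divide $[G:N]$, then $x$ or $y$ lies in $\bar N$, and $[x,y]=1$. For any $p$ we have
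$$\bar N\langle x\rangle=\bar N_{p'}\times\bar N_p\langle x\rangle,$$
so every $p$-element in $\bar Nx$ has the form $nx$ with $n\in\bar N_p$. Such an $n$ commutes with $y$, and therefore
$$[nx,y]=[n,y]^x[x,y]=[x,y].$$
The same argument applies to the second entry. Thus $[x,y]$ depends only on $p$, $q$ and the cosets $\bar Nx$ and $\bar Ny$.

Consequently there are only finitely many commutators of this kind. They generate $\gamma_\infty(\bar G)=K/R$, and each of them lifts to a coprime commutator of $G$. So $K$ is generated by $R$ and finitely many coprime commutators. By Lemma~\ref{baire} each of these lies in a small subgroup, and hence $K$ is a product of finitely many small subgroups.
\end{proof}

\begin{proposition}\label{abelianization}
The group $V=K/K'$ has a finite characteristic subgroup with procyclic quotient.
\end{proposition}

\begin{proof}
We write $V$ additively. It is finitely generated by Proposition~\ref{generation}, and the pronilpotent group $A=G/K$ acts on it by conjugation. We begin with two observations. First, for every prime $p$,
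\begin{equation}\label{full}
V_p=[V_p,A_{p'}].
\end{equation}
Indeed, factor $V_{p'}+[V_p,A_{p'}]$ out of $G/K'$. In any finite quotient of the resulting group, the image of $V$ is a $p$-group on which $G$ induces a $p$-group of automorphisms. This image therefore lies in the hypercentre, and the finite quotient is nilpotent. As $K$ is the pronilpotent residual, \eqref{full} follows.

Secondly, for every set of primes $\sigma$ and every $a\in A_{\sigma'}$,
\begin{equation}\label{virtual}
[V_\sigma,a]\text{ has an open procyclic subgroup.}
\end{equation}
Indeed, $[V_\sigma,a]$ is the image of the endomorphism $v\mapsto[v,a]$ of $V_\sigma$. Lifting $v$ to a $\sigma$-element and $a$ to a $\sigma'$-element, we see that each $[v,a]$ is the image of a coprime commutator of $G$. So $[V_\sigma,a]$ is the union of its intersections with the images of the $C_i$, and by Baire's theorem one of these intersections is open in it.

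Let $T_p$ be the torsion subgroup of $V_p$, which is finite. We claim that $F_p=V_p/T_p$ is procyclic for every $p$. Otherwise $W=F_p/pF_p$ has dimension at least two, and \eqref{full} and Lemma~\ref{quarter} give $a\in A_{p'}$ with $\dim[W,a]\geq2$. Then $[F_p,a]$ is torsion-free and not procyclic, so it is isomorphic to $\mathbb Z_p^d$ with $d\geq2$. As it is an image of $[V_p,a]$, this contradicts \eqref{virtual}.

Let $\Delta$ be the set of primes $p$ for which $V_p$ is not procyclic. If $\Delta$ is finite, then $\prod_{p\in\Delta}T_p$ is the required subgroup. Suppose that $\Delta$ is infinite. For $p\in\Delta$ the space $W_p=V_p/pV_p$ has dimension at least two, and by \eqref{full} it is the sum of the subspaces $[W_p,A_q]$ with $q\neq p$. Hence there is a set $\tau_p$ of at most two primes such that
$$p\notin\tau_p\quad\text{and}\quad\dim[W_p,A_{\tau_p}]\geq2.$$

Choose a random set of primes $\sigma$ by including each prime independently with probability $1/2$. Independently, choose $a\in A$ according to the normalized Haar measure. For $p\in\Delta$ let $E_p$ be the event that
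$$p\in\sigma\quad\text{and}\quad\dim[W_p,a_{\sigma'}]\geq2.$$
It is measurable, since it depends only on the image of $a$ in the finite group $\mathrm{GL}(W_p)$ and on the membership in $\sigma$ of finitely many primes.

With probability at least $1/8$ we have $p\in\sigma$ and $\tau_p\subseteq\sigma'$. For each such $\sigma$, the group $A_{\sigma'}$ induces on $W_p$ a $p'$-group $B$ with $\dim[W_p,B]\geq2$, and the image of $a_{\sigma'}$ is uniformly distributed in $B$. By Lemma~\ref{quarter}, the event $E_p$ has probability at least $1/32$.

The events $\bigcup_{p\in\Delta,\,p\geq n}E_p$ decrease with $n$ and have probability at least $1/32$, so their intersection is nonempty. Thus some pair $(\sigma,a)$ belongs to infinitely many of the $E_p$. For this pair, infinitely many Sylow subgroups of $[V_\sigma,a_{\sigma'}]$ are not procyclic. This contradicts \eqref{virtual}, because an open subgroup of an abelian profinite group contains almost all of its Sylow subgroups.
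\end{proof}

The theorem now follows at once.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{generation} and~\ref{abelianization}, Lemma~\ref{derived}(ii) applies to $K$. Hence $K'$ is finite. Let $T$ be the preimage in $K$ of the finite characteristic subgroup of $K/K'$ given by Proposition~\ref{abelianization}. Then $T$ is a finite normal subgroup of $G$, and $K/T$ is procyclic.
\end{proof}

The corollary is deduced as in \cite{AS26}.

\begin{proof}[Proof of Corollary~\ref{cor}]
After factoring out $T$ we may assume that $K$ is procyclic. Its automorphism group is then abelian, so $G/C_G(K)$ is abelian. Moreover $K$ is central in $C_G(K)$ and $C_G(K)/K$ is pronilpotent. Therefore $C_G(K)$ is pronilpotent.
\end{proof}

\end{document}
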